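# A priori $L^p$ estimates for a Riemann–Hilbert problem by freezing the reflection coefficient

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we give a short proof of the uniform $L^p$ estimate of Deift and Zhou [DZ2, Theorems 1.48 and 1.52] for the Riemann–Hilbert problem (RHP) of the defocusing nonlinear Schrödinger equation (see Theorem 1.10 below). To bound the solution of the RHP at a point $z$, we compare it with the solution of a problem in which the reflection coefficient is replaced by its value at $\operatorname{Re}z$. The comparison takes one application of Cauchy's formula (see Freezing Lemma 1.6), and the frozen problem is solved by two Fresnel-type integrals. No contour is deformed, and small and large times are treated together.

We first collect the definitions and the classical facts that will be needed. Orient $\mathbb R$ from left to right and let
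$$Ch(z)=\int_{\mathbb R}\frac{h(s)}{s-z}\,\frac{ds}{2\pi i},\qquad z\in\mathbb C\setminus\mathbb R .$$
For $1<p\le\infty$, let $\mathcal H^p$ be the Hardy space of matrix functions analytic in $\mathbb C\setminus\mathbb R$ whose $L^p$ norms on horizontal lines are uniformly bounded. We write $M_\pm$ for the boundary values of $M$ from above and below, and $C^\pm h=(Ch)_\pm$. The Sobolev space $\{r:\ r,r'\in L^2(\mathbb R)\}$ is denoted by $H^1$.

**(1.1)** (See [Dur, Chapter 11].) For $1<p<\infty$, $C$ is a bijection of $L^p(\mathbb R)$ onto $\mathcal H^p$, with inverse $M\mapsto M_+-M_-$. The operators $C^\pm$ are bounded in $L^p$ and have norm $1$ in $L^2$.

**(1.2)** (Hardy's inequality.) For $r\in H^1$ and $y\in\mathbb R$,
$$\Big\|\frac{r-r(y)}{\cdot-y}\Big\|_{L^2}\le 2\|r'\|_{L^2}.$$

**(1.3)** (Van der Corput's lemma, see [St, Chapter VIII, §1.2].) Let $A$ and $\varphi$ be smooth real functions on $[\alpha,\beta]$, with $A$ monotone and $\varphi''\ge\frac12$. Then, for an absolute constant $c$,
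$$\Big|\int_\alpha^\beta Ae^{i\varphi}\,ds\Big|\le \frac{c\,\max|A|}{1+\min|\varphi'|}.$$

A *jump matrix* is a square matrix function $v$ with $v,v^{-1}\in L^\infty$. Its singular integral operator is
$$C_vh=C^-(h(v-I)).\tag{1.4}$$

**Definition 1.5.** Given $F\in L^p$, a solution of the *inhomogeneous problem* IRHP$_{L^p}$ is a function $M\in\mathcal H^p$ with $M_+=M_-v+F$. A solution of the *normalized RHP* is a function $m\in I+\mathcal H^2$ with $m_+=m_-v$.

Our main tool turns an $L^2$ bound on $m$ into a pointwise bound. It requires no smallness.

**Freezing Lemma 1.6.** *Let $m$ solve the normalized RHP with jump matrix $v$, and let $y\in\mathbb R$. Suppose that $\Phi$ and $\Phi^{-1}$ are analytic and bounded by $B$ in $\mathbb C\setminus\mathbb R$, that $\Phi_+=\Phi_-\tilde v$, and that*
$$\|m_\pm-I\|_{L^2}\le K,\qquad \Big\|\frac{v-\tilde v}{\cdot-y}\Big\|_{L^2}\le L.\tag{1.7}$$
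*Then for every non-real $z$ with $\operatorname{Re}z=y$,*
$$|m(z)|\le cB^2(1+K)(1+L).\tag{1.8}$$

We apply the Lemma to
$$v_\theta=v_\theta[r]=\begin{pmatrix}1-|r|^2&re^{i\theta}\\-\bar re^{-i\theta}&1\end{pmatrix},\qquad\theta=xz-tz^2 .\tag{1.9}$$

**Theorem 1.10.** *Let $\|r\|_{H^1}\le\lambda$ and $\|r\|_{L^\infty}\le\rho<1$, and let $1<p<\infty$. Then $1-C_{v_\theta}$ is invertible in $L^p(\mathbb R)$ for all $x,t\in\mathbb R$, and*
$$\|(1-C_{v_\theta})^{-1}\|_{L^p\to L^p}\le c_p\,\frac{(1+\lambda)^4}{(1-\rho)^4}\,\log^2\frac2{1-\rho},\tag{1.11}$$
*where $c_p$ depends only on $p$.*

In particular, the bound $c_p(1+\lambda)^{\ell_1}(1-\rho)^{-\ell_2}$ of [DZ2, Theorem 1.48] holds with $\ell_1=4$ and $\ell_2=5$ for every $p$. The exponents in [DZ2, (3.102)] are $\ell_1=7+2/p$ and $\ell_2>31+12/p$. Theorem 1.10 will follow from the next statement, which also contains [DZ2, Theorem 1.52].

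**Theorem 1.12.** *Under the same hypotheses, for all $x,t\in\mathbb R$ the normalized RHP for $v_\theta$ has a solution $m$ with $\det m=1$ and*
$$|m(z)|=|m(z)^{-1}|\le S:=c\,\frac{(1+\lambda)^2}{(1-\rho)^2}\,\log\frac2{1-\rho},\qquad z\in\mathbb C\setminus\mathbb R.\tag{1.13}$$
*For every $F\in L^p$, IRHP$_{L^p}$ has exactly one solution, and*
$$\|M_\pm\|_{L^p}\le c_pS^2\|F\|_{L^p}.\tag{1.14}$$

**Remark 1.15.** The proof in [DZ2] uses the steepest descent method of [DZ1]. It combines conjugation by a scalar RHP, deformation of a rational model problem, piecewise analytic approximation of the jump matrix, and a general Conjugation Lemma. For large times the Conjugation Lemma can be avoided, see [DZ3].

The closest work to ours is the simplified proof of Chen, Liu and Tian [CLT, §2], who also derive the $L^p$ estimate from an $L^\infty$ bound on $m$. For large $t$ they obtain that bound from the $\bar\partial$ steepest descent analysis of [DMM]. This involves the scalar RHP, non-analytic extensions to sectors, the parabolic cylinder parametrix and a small-norm integral equation in the plane. They treat bounded times separately. Their estimate for all $x,t$ assumes in addition that $zr\in L^2$, and its constant depends on this stronger norm.

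Several of our ingredients are known. The $L^2$ argument in Section 3 is that of [DZ2], in the formalism of [BC]. The passage from a bounded solution to $L^p$ estimates is classical (see [CG], [Do, §3]). The problem with constant $r$ is the model of Its [I], [DZ1], and our formulae for its solution are integral representations of parabolic cylinder functions. We verify the properties we need directly. Freezing coefficients is a familiar device for elliptic and singular integral equations, and (1.2) is used at the stationary point $x/2t$ in [DZ2].

What shortens the proof is that we freeze $r$ at the point where $m$ is evaluated, rather than at the stationary point. The difference of the jumps then cancels the singularity of the Cauchy kernel, and the error can be estimated in absolute value from the $L^2$ bound alone.

Section 2 contains the proof of the Freezing Lemma, and Section 3 that of the two Theorems. Section 4 is independent of the rest. It records a short proof of the Conjugation Lemma of [DZ2], which our argument does not need.

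**Remark on Notation 1.16.** Matrices carry the Hilbert–Schmidt norm $|\cdot|$, so that $|A^{-1}|=|A|$ for a $2\times2$ matrix of determinant $1$. Constants $c$ may change from line to line, but never depend on $x,t,r,\lambda$ or $\rho$.

## 2. Proof of the Freezing Lemma

Let $\zeta=z+i\operatorname{sgn}(\operatorname{Im}z)$. Then $|z-\zeta|=1$, and for real $s$,
$$|s-z|\ge|s-y|,\qquad |s-\zeta|^2\ge1+(s-y)^2 .$$
Since $m=I+C(m_+-m_-)$, the hypotheses (1.7) give
$$|m(\zeta)|\le c(1+K),\qquad\Big\|\frac{m_-}{\cdot-\zeta}\Big\|_{L^2}\le c(1+K),\qquad\Big\|\frac{v-\tilde v}{\cdot-z}\Big\|_{L^2}\le L.\tag{2.1}$$

Set $E=m\Phi^{-1}\in\mathcal H^\infty+\mathcal H^2$. Its jump is
$$E_+-E_-=m_-(v-\tilde v)\Phi_+^{-1}.$$
The quotient $(E-E(\zeta))/(\cdot-\zeta)$ belongs to $\mathcal H^2$. Indeed, its singularity at $\zeta$ is removable, and outside the disc of radius $\frac12$ about $\zeta$ the factor $(\cdot-\zeta)^{-1}$ is bounded and uniformly square integrable on horizontal lines. By (1.1) the quotient is the Cauchy integral of its jump, so
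$$E(z)=E(\zeta)+(z-\zeta)\int_{\mathbb R}\frac{m_-(s)}{s-\zeta}\,\frac{v(s)-\tilde v(s)}{s-z}\,\Phi_+^{-1}(s)\,\frac{ds}{2\pi i}.\tag{2.2}$$
By (2.1) and the Cauchy–Schwarz inequality, $|E(z)|\le cB(1+K)(1+L)$. As $m=E\Phi$, this proves (1.8). $\square$

## 3. Proof of Theorems 1.10 and 1.12

We start with the $L^2$ bound. Write $v_\theta=(I-w^-)^{-1}(I+w^+)$, where
$$w^-=\begin{pmatrix}0&re^{i\theta}\\0&0\end{pmatrix},\qquad w^+=\begin{pmatrix}0&0\\-\bar re^{-i\theta}&0\end{pmatrix},$$
and let $C_wh=C^+(hw^-)+C^-(hw^+)$. This operator sends a row $(h_1,h_2)$ to
$$\big(-C^-(h_2\bar re^{-i\theta}),\ C^+(h_1re^{i\theta})\big),$$
so its norm in $L^2$ is at most $\rho$. As $\|C_wI\|_{L^2}\le c\lambda$, we may define
$$\mu=I+(1-C_w)^{-1}C_wI,\qquad m=I+C\big(\mu(w^++w^-)\big).\tag{3.1}$$
From $\mu=I+C_w\mu$ and $C^+-C^-=1$ we get $m_\pm=\mu(I\pm w^\pm)$. Hence $m$ solves the normalized RHP for $v_\theta$, and
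$$\|m_\pm-I\|_{L^2}\le\frac{c\lambda}{1-\rho}.\tag{3.2}$$

The comparison function $\Phi$ comes from the following problem.

**(3.3) Model Problem.** Given a constant $a$ with $|a|\le\rho$, find $\Phi\in\mathcal H^\infty$ with $\det\Phi=1$ and $\Phi_+=\Phi_-v_\theta[a]$.

**Proposition 3.4.** *For all $x\in\mathbb R$ and $t\ne0$, the Model Problem has a solution with*
$$|\Phi(z)|^2\le\frac c{1-\rho}\log\frac2{1-\rho},\qquad z\in\mathbb C\setminus\mathbb R.\tag{3.5}$$

*Proof.*

**Step 1 (scaling).** If $\Phi$ is a solution for the data $(\bar a,x,-t)$, then $\overline{\Phi(-\bar z)}$ is a solution for $(a,x,t)$. So we may take $t>0$. With $z_0=x/2t$ we have $\theta=tz_0^2-t(z-z_0)^2$. Absorbing $e^{itz_0^2}$ into $a$ and using $\sqrt{2t}\,(z-z_0)$ as the variable, we may assume that $\theta=-z^2/2$.

**Step 2 (two bounded functions).** Define $\nu\ge0$ by $e^{-2\pi\nu}=1-|a|^2$, and let $\delta(z)=z^{i\nu}$, with the principal branch. Then $|\delta|\le e^{\pi\nu}$, and $\delta_\pm(s)=e^{\mp\pi\nu}|s|^{i\nu}$ for $s<0$. Hence
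$$\delta_+-\delta_-=-|a|^2\,\delta_-\,\mathbf 1_{(-\infty,0)}.\tag{3.6}$$
Set
$$f(z)=\int_{-\infty}^\infty\delta(z-s)e^{is^2/2}\,ds,\qquad
g(z)=a\int_{\mp\infty}^0\delta_-(s)e^{is^2/2-izs}\,ds\quad\text{for }\pm\operatorname{Im}z>0.\tag{3.7}$$

Let $z$ lie in either closed half-plane, using the corresponding boundary value of $\delta(z-s)$ if $z$ is real. Each integrand has the form $Ae^{i\varphi}$, with
$$\begin{aligned}
A&=e^{-\nu\arg(z-s)},&\varphi&=\tfrac12s^2+\nu\log|s-z|&&\text{for } f,\\
A&=|\delta_-(s)|\,e^{s\operatorname{Im}z},&\varphi&=\tfrac12s^2-s\operatorname{Re}z+\nu\log|s|&&\text{for } g.
\end{aligned}$$
In both cases $A$ is monotone on the domain of integration, and $0\le A\le e^{\pi\nu}$. Also $\varphi''\ge\frac12$ outside the interval of radius $1+\sqrt{2\nu}$ centered at $\operatorname{Re}z$ for $f$, and at $0$ for $g$.

As $|s|\to\infty$ we have $\varphi'=s+O(1)$, locally uniformly in $z$. By (1.3), the improper integrals therefore converge uniformly on compact subsets of each closed half-plane. So $f$ and $g$ are analytic off $\mathbb R$ and continuous up to $\mathbb R$ from either side. Using the trivial bound on the exceptional interval and (1.3) elsewhere, we find
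$$|f(z)|+|g(z)|\le c\,e^{\pi\nu}(1+\sqrt\nu).\tag{3.8}$$

**Step 3 (the jump).** For real $z$, the substitution $s\mapsto z-s$ gives
$$f_\pm(z)=e^{-i\theta}\int_{-\infty}^\infty\delta_\pm(s)e^{is^2/2-izs}\,ds .$$
From (3.6) and (3.7) we now read off
$$g_+-g_-=ae^{i\theta}f_-,\qquad f_+-f_-=-\bar ae^{-i\theta}g_+ .\tag{3.9}$$
These two relations are equivalent to $(f_+,g_+)=(f_-,g_-)v_\theta[a]$.

Put $f^\#(z)=\overline{f(\bar z)}$ and $g^\#(z)=\overline{g(\bar z)}$. Complex conjugation shows that (3.9) also holds with $(g^\#,f^\#)$ in place of $(f,g)$. Thus
$$\Phi=\frac1{\sqrt{2\pi}}\begin{pmatrix}f&g\\g^\#&f^\#\end{pmatrix}$$
has the required jump. It satisfies (3.5) by (3.8), since $e^{2\pi\nu}\le(1-\rho)^{-1}$.

**Step 4 (the determinant).** As $\det v_\theta[a]=1$, the function $\det\Phi$ is entire and bounded, hence constant. We evaluate it at $0$. Let
$$J=\int_0^\infty s^{i\nu}e^{is^2/2}\,ds=2^{(i\nu-1)/2}\,e^{i\pi(1+i\nu)/4}\,\Gamma\Big(\frac{1+i\nu}2\Big).$$
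The formula $|\Gamma(\frac12+i\tau)|^2=\pi/\cosh\pi\tau$ gives $|J|^2=\pi/(1+e^{\pi\nu})$. By (3.7),
$$f_\pm(0)=(1+e^{\mp\pi\nu})J,\qquad g_+(0)=ae^{\pi\nu}J,\qquad g_-(0)=-aJ .$$
Therefore
$$\begin{aligned}
2\pi\det\Phi&=\big(f_+\overline{f_-}-g_+\overline{g_-}\big)(0)\\
&=\big(2+e^{\pi\nu}+e^{-\pi\nu}+|a|^2e^{\pi\nu}\big)|J|^2=2(1+e^{\pi\nu})|J|^2=2\pi.\qquad\square
\end{aligned}$$

*Proof of Theorem 1.12.* Suppose first that $t\neq0$. Fix a non-real $z$, put $y=\operatorname{Re}z$, and take $\Phi$ from Proposition 3.4 with $a=r(y)$. We have
$$|v_\theta[r]-v_\theta[a]|\le c\,|r-r(y)| .$$
So by (3.2) and (1.2), the hypotheses (1.7) hold with $K=c\lambda/(1-\rho)$ and $L=c\lambda$. For $B^2$ we may take the right side of (3.5). The Freezing Lemma gives $|m(z)|\le S$.

Since $r$ lies in $L^2\cap L^\infty$ and tends to $0$ at infinity, $t\mapsto re^{i\theta}$ is continuous into $L^2\cap L^\infty$. By (3.1), $m(z)$ is then continuous in $t$, and the bound also holds at $t=0$.

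Because $m$ is bounded, $\det m-1\in\mathcal H^2$. This function has no jump, so it vanishes by (1.1). This proves (1.13).

It follows that $M\mapsto N=Mm^{-1}$ is a bijection of $\mathcal H^p$. It transforms $M_+=M_-v_\theta+F$ into $N_+-N_-=Fm_+^{-1}$. By (1.1) there is exactly one solution, namely
$$M=\big(C(Fm_+^{-1})\big)m,\tag{3.10}$$
and (1.14) follows. $\square$

*Proof of Theorem 1.10.* Given $h\in L^p$, let $M$ solve IRHP$_{L^p}$ with $F=h(v_\theta-I)$, and put $u=h+M_-$. Then $M_+-M_-=u(v_\theta-I)$, so $M_-=C_{v_\theta}u$ and $(1-C_{v_\theta})u=h$. By (1.14),
$$\|u\|_{L^p}\le(1+c_pS^2)\|h\|_{L^p}.$$
If $u\in L^p$ and $u=C_{v_\theta}u$, then $M=C(u(v_\theta-I))$ has $M_-=u$ and solves IRHP$_{L^p}$ with $F=0$. Hence $u=0$. Thus $1-C_{v_\theta}$ is a bijection and (1.11) holds. $\square$

**Remark 3.11.** Using $C^+-C^-=1$ one checks that $(1-C_w)h=(1-C_{v_\theta})\big(h(I-w^-)\big)$. So (1.11) holds for $C_w$ as well, and $\|(1-C_{v_\theta})^{-1}\|_{L^2\to L^2}\le c/(1-\rho)$.

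By (3.10), the inverses in different $L^p$ spaces agree on the intersections. We may therefore interpolate between the $L^2$ bound and (1.11) at an exponent close to $\infty$ or to $1$. For any $\varepsilon>0$ this gives
$$\ell_1=4\,|1-2/p|+\varepsilon,\qquad\ell_2=1+3\,|1-2/p|+\varepsilon,$$
with a constant depending on $p$ and $\varepsilon$. For $p=4$ the exponents are $2+\varepsilon$ and $\frac52+\varepsilon$, in place of $\frac{15}4+\varepsilon$ and $\frac{35}2+\varepsilon$ in [DZ2, (3.104)].

## 4. A Remark on the Conjugation Lemma

Lemma 1.39 of [DZ2] concerns general jump matrices, so it is not a consequence of the results above. The proof below keeps the splitting of the Cauchy integral used in [DZ2], but needs neither normalized solutions nor duality.

Let $\Gamma$ and $\Gamma_{\rm ext}=\Gamma\cup\Gamma'$ be complete contours as in [DZ2], with $\operatorname{dist}(\Gamma,\Gamma')>0$. Define $C_v$ by (1.4) on $\Gamma$. We use two standard properties of such contours (see [Dur], [L]):

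- The Cauchy operators on and between $\Gamma$ and $\Gamma'$ are bounded in $L^q$ for $1<q<\infty$.
- The product of the Cauchy integral of an $L^2$ function with a bounded analytic function on $\mathbb C\setminus\Gamma_{\rm ext}$ is the Cauchy integral of its own jump.

Write $\langle v\rangle=1+\|v\|_{L^\infty}$ and $n_q(v)=\|(1-C_v)^{-1}\|_{L^q\to L^q}$. Since $\|1-C_v\|\le c\langle v\rangle$, we have $1\le c\,n_q(v)\langle v\rangle$. Constants now depend on the exponent, the matrix size and the contours.

**Proposition 4.1.** *Let $2<p<\infty$, and let $R^{\pm1}$ be bounded and analytic off $\Gamma_{\rm ext}$. Let $v=R_-^{-1}\breve vR_+$, where $v,\breve v$ are jump matrices in $I+L^2(\Gamma)$. Suppose that $1-C_v$ is invertible in $L^2$, and that $1-C_{\breve v}$ is invertible in $L^2$ and in $L^p$. Then $1-C_v$ is invertible in $L^p$, and*
$$n_p(v)\le c\,\|R\|_{L^\infty}\|R^{-1}\|_{L^\infty}\,n_p(\breve v)\,n_2(v)\,\langle\breve v\rangle\langle v\rangle^2\big(1+\|v-I\|_{L^2}\big).\tag{4.2}$$

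By the preceding lower bound, applied to $n_2(v)$ and $n_2(\breve v)$, this implies the estimate (1.44)–(1.45) of [DZ2].

*Proof.* Let $\kappa=\langle v\rangle(1+\|v-I\|_{L^2})$. Hölder's inequality gives $\|h(v-I)\|_{L^2}\le c\kappa\|h\|_{L^p}$. Thus $C_v$, and likewise $C_{\breve v}$, maps $L^p$ into $L^2$. In particular $1-C_v$ is injective in $L^p$.

Given $h\in L^p$, put $u=h+(1-C_v)^{-1}C_vh$, with the inverse taken in $L^2$. Then $u=h+C_vu$, and
$$\|u(v-I)\|_{L^2}\le c\kappa\,n_2(v)\langle v\rangle\|h\|_{L^p}.$$
The function $M=C_\Gamma(u(v-I))$ satisfies $M_-=u-h$ and $M_+=M_-v+h(v-I)$.

Write $MR^{-1}=X+Y$, where $X$ and $Y$ are the Cauchy integrals of the jumps across $\Gamma$ and $\Gamma'$ respectively. The two contours are separated, so $C_{\Gamma'}$ maps $L^2(\Gamma')$ boundedly into $L^2\cap L^\infty(\Gamma)$. Hence
$$\|Y\|_{L^2\cap L^p(\Gamma)}\le c\,\|R^{-1}\|_{L^\infty}\,\kappa\,n_2(v)\langle v\rangle\|h\|_{L^p}.\tag{4.3}$$
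On $\Gamma$ we have $X_+=X_-\breve v+F$, where
$$F=h(v-I)R_+^{-1}+Y(\breve v-I)\in L^2\cap L^p .$$
It follows that $(1-C_{\breve v})X_-=C^-F$. The $L^p$ solution of this equation lies in $L^2$, because $C_{\breve v}$ maps $L^p$ into $L^2$, and so it equals $X_-$. Thus $\|X_-\|_{L^p}\le c\,n_p(\breve v)\|F\|_{L^p}$. Together with (4.3), this shows that $u=h+(X_-+Y)R_-$ lies in $L^p$ and gives (4.2). $\square$
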